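\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rema}{Remark}
\newtheorem{Defi}{Definition}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\W}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}
\title{Sweeping out general hypersurfaces:\\ a proof without Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
This paper gives a short proof of a theorem of Voisin \cite{voisin}: a
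general hypersurface with effective canonical bundle cannot be covered
by varieties which depend on few moduli. We work over $\mathbb{C}$. A
family is a smooth projective morphism with connected fibers, over a
base of finite type, and ``general'' means outside a countable union
of proper closed algebraic subsets.

\begin{Defi}\label{defi} {\rm(\cite{voisin})}
Consider a family $\cY\rightarrow\cS$ with fibers of dimension $r$. A
variety $X$ of dimension $d$ is rationally swept out by this family if
there are a variety $B$ of dimension $d-r$, a morphism
$B\rightarrow\cS$, and a dominant rational map
$B\times_{\cS}\cY\dashrightarrow X$.
\end{Defi}

We prove the following.

\begin{theo}\label{main}
Let $1\leq r\leq d$ and $N\geq d+2$. Let $\cY\rightarrow\cS$ be a
family with fibers of dimension $r$, and put $C=\dim\cS$. If
\begin{equation}\label{bound}
(N+1)r+(N-d-2)\geq 2d+C+2,
\end{equation}
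then this family does not rationally sweep out the general
hypersurface of degree $N$ in $\PP^{d+1}$.
\end{theo}

Theorem 1 of \cite{voisin} reaches the same conclusion, also for
$N\geq d+2$, under the two assumptions
\begin{equation}\label{old}
(N+1)r\geq 2d+C+2,\qquad (\gamma+1)N\geq 2d-r+1+C,
\end{equation}
where $\gamma=\lceil\frac{r-1}{2}\rceil$. The first of them alone
implies (\ref{bound}). So Theorem \ref{main} contains Voisin's
theorem, and the second assumption can be dropped.

The proof in \cite{voisin} begins by establishing two versions of
Nori's connectivity theorem \cite{nori}, one for each inequality in
(\ref{old}). This uses mixed Hodge theory, the description of the
variation of Hodge structure by the Jacobian ring, and a theorem of
Green on Koszul complexes. The class of the graph of the sweeping map
is then followed through two Leray spectral sequences on an auxiliary
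fiber product, and the contradiction comes from a comparison of Hodge
levels.

Our proof uses no connectivity theorem and no Hodge structure. The
contradiction comes from the fact that, for a generically finite
surjective morphism $\phi:K\rightarrow X$ of smooth projective
$d$-folds, the map
\begin{equation}\label{degree}
\phi^*:H^d(X,\omega_X)=\mathbb{C}\longrightarrow
H^d(K,\omega_K)=\mathbb{C}
\end{equation}
is multiplication by $\deg\phi$, and so is not zero. Suppose that $K$
is a model of $B\times_\cS\cY$ and that $X$ is general. Each member of
the sweeping family then follows $X$, with no change of moduli, in a
space of first order deformations of codimension at most $C$. These
deformations define a bundle of syzygies $E$ on $\PP^{d+1}\times B$.
Differentiating the sweeping map shows that (\ref{degree}) can be
computed through a cohomology group of a twist of $\W{d}E$. By
Castelnuovo--Mumford regularity, this group is zero.

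What we keep from \cite{voisin} is the idea of fixing a member of the
family at the cost of $C$ conditions on the hypersurface, and of
exploiting this by Green's method \cite{green}. Our Proposition
\ref{vanish} is a variant of Green's theorem, and we prove it in full,
by his argument. The same argument underlies the effective forms of
Nori's theorem in \cite{paranjape}, \cite{otwinowska}. The use of the
tangent bundle of the universal hypersurface goes back to
\cite{clemens}, \cite{ein}, \cite{voisinjdg}. We need one tool which
\cite{voisin} does not: besides resolving the singularities of
varieties, we resolve those of a morphism, by the toroidalization
theorem of \cite{AK}, \cite{ADK}. It applies to any dominant morphism,
and serves only to choose the compactification of $B$.

Voisin's main application, motivated by Lang's conjectures
\cite{lang}, follows at once.

\begin{theo}\label{abelian} {\rm(\cite{voisin})}
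No family of abelian varieties of dimension $r\geq2$ rationally sweeps
out the general hypersurface of degree $d+2$ in $\PP^{d+1}$.
\end{theo}

The variant for correspondences given at the end of \cite{voisin} is
not discussed here.

Section \ref{sec1} contains the computations on projective space.
Theorem \ref{main} is proved in section \ref{sec2}, and section
\ref{sec3} treats Calabi-Yau hypersurfaces.

\section{\label{sec1}A vanishing theorem for syzygy bundles}
We write $\PP=\PP^{d+1}$, $V=H^0(\PP,\cO(N))$ and $k=N-d-2\geq0$. Let
$f\in V$ define a smooth hypersurface $X$, so that
$\omega_X\cong\cO_X(k)$. The notation $\W{j}E(m)$ stands for
$(\W{j}E)\otimes\cO(m)$, and the corank of a linear map is the
dimension of its cokernel.

Given a finite dimensional vector space $T$ and a linear map
$\tau:T\rightarrow V$, put $F_T=\cO(1)^{d+2}\oplus(T\otimes\cO)$ and
consider the map
\begin{equation}\label{syz}
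F_T\longrightarrow\cO(N),\qquad
(a,\xi)\longmapsto\sum_i a_i\frac{\partial f}{\partial x_i}+\tau(\xi).
\end{equation}
It is surjective, since the partial derivatives of $f$ have no common
zero. Its kernel $E_T$ is therefore a vector bundle on $\PP$. It
contains the bundle $E_0$ obtained for $T=0$.

\begin{prop}\label{vanish} Let $c$ be the corank of $\tau$.

i) $H^i(\PP,\W{j}E_T(m))=0$ for $i\geq1$, $j\geq0$ and $m+i\geq j+c$.

ii) If $c\leq C$ and (\ref{bound}) holds, then
$H^i(\PP,\W{d}E_T(2k))=0$ for $r\leq i\leq d$.
\end{prop}
{\bf Proof.} i) We use induction on $c$. Recall that a vector bundle
$G$ on $\PP$ is $j$-regular if $H^i(G(j-i))=0$ for all $i\geq1$. In
that case $H^i(G(m))=0$ whenever $i\geq1$ and $m+i\geq j$. Moreover
the $j$-th exterior power of a $1$-regular bundle is $j$-regular. (For
both facts see \cite[section 1.8]{laz}.)

If $c=0$, then (\ref{syz}) is surjective on global sections, and the
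long exact sequence shows that $E_T$ is $1$-regular. This gives i).

If $c>0$, choose $g\in V$ outside the image of $\tau$, and put
$T'=T\oplus\mathbb{C}g$. The map $T'\rightarrow V$ has corank $c-1$,
and $E_{T'}/E_T\cong\cO$. From the sequence
$$0\rightarrow\W{j+1}E_T\rightarrow\W{j+1}E_{T'}\rightarrow
\W{j}E_T\rightarrow0$$
we obtain the exact sequence
$$H^i(\W{j+1}E_{T'}(m))\rightarrow H^i(\W{j}E_T(m))\rightarrow
H^{i+1}(\W{j+1}E_T(m)).$$
When $m+i\geq j+c$, the left group vanishes by induction on $c$. The
right group vanishes by descending induction on $i$, the case $i>d+1$
being trivial.

ii) In the exact sequence
$$0\rightarrow\W{j}E_T\rightarrow\W{j}F_T\rightarrow
\W{j-1}E_T(N)\rightarrow0,$$
the middle term is a sum of line bundles, so its twists have no
cohomology in degrees $1,\ldots,d$. Using this $i-1$ times, we see
that $H^i(\W{d}E_T(2k))$ is a quotient of
$$H^1\big(\W{d-i+1}E_T(2k+(i-1)N)\big).$$
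By i), this group vanishes if $2k+(i-1)N\geq d-i+C$, that is, if
$(N+1)i+k\geq 2d+C+2$. For $i\geq r$, this follows from (\ref{bound}).
\cqfd

Now let $B$ be a variety, $\cT$ a vector bundle on $B$, and
$\tau:\cT\rightarrow V\otimes\cO_B$ a morphism. Formula (\ref{syz})
defines a surjection of vector bundles on $\PP\times B$. Its kernel
$E_\cT$ restricts to $E_{\cT_b}$ on $\PP\times\{b\}$, and contains the
pull-back of $E_0$.

\begin{coro}\label{relative}
Assume that $\dim B=d-r$, that $\tau$ has corank at most $C$ at every
point of $B$, and that (\ref{bound}) holds. Then
$$H^d(\PP\times B,\W{d}E_\cT(2k))=0.$$
\end{coro}
{\bf Proof.} Let $p$ be the projection to $B$. It suffices to show
that the groups $H^{d-i}(B,R^ip_*\W{d}E_\cT(2k))$ vanish for
$0\leq i\leq d$. If $i<r$, then $d-i>\dim B$. If $i\geq r$, the direct
image is zero by Proposition \ref{vanish} ii) and base change.
\cqfd

We shall play this against a non-vanishing property of $E_0$. The
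Euler map $\cO(1)^{d+2}\rightarrow T_\PP$ identifies $E_0$ with the
sheaf $T_\PP(-\log X)$ of vector fields tangent to $X$. Indeed, if
$\sum a_i\,\partial f/\partial x_i$ is a multiple of $f$, it becomes
zero after subtracting from $a$ a unique multiple of $(x_i)$.
Restriction to $X$ thus gives a map $\epsilon:E_0\rightarrow T_X$, and
hence a map
$$\W{d}\epsilon:\W{d}E_0(2k)\longrightarrow
\W{d}T_X(2k)\cong\omega_X.$$

\begin{lemm}\label{onto}
The induced map $H^d(\PP,\W{d}E_0(2k))\rightarrow H^d(X,\omega_X)$ is
surjective.
\end{lemm}
{\bf Proof.} The bundle $E_0$ has rank $d+1$ and determinant
$\cO(-k)$, so that
$$\W{d}E_0(2k)\cong E_0^*(k)=\Omega^1_\PP(\log X)(k).$$
In local coordinates $z_0,\ldots,z_d$ with $X=\{z_0=0\}$, this sends
$\partial_1\wedge\ldots\wedge\partial_d$ to $dz_0/z_0$, up to a unit,
while $\epsilon(z_0\partial_0)=0$. The kernel of the surjection
$\W{d}\epsilon$ is therefore that of the residue, namely
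$\Omega^1_\PP(k)$. As $k\geq0$, the Euler sequence gives
$H^{d+1}(\PP,\Omega^1_\PP(k))=0$.
\cqfd

\section{\label{sec2}Proof of theorem \ref{main}}
Let $U\subset V$ be the set of equations of smooth hypersurfaces, and
let $\cX\subset\PP\times U$ be the universal hypersurface. Choose a
countable algebraically closed field $L\subset\mathbb{C}$ over which
$\cY\rightarrow\cS$ is defined. The coefficients of a general equation
are algebraically independent over $L$. We assume that one
hypersurface with such an equation is rationally swept out, and seek a
contradiction.

The data of Definition \ref{defi} are defined over a finitely
generated $L$-algebra containing these coefficients. They therefore
spread out over a variety dominating $U$, which we may cut down so
that it is generically finite over $U$. We obtain a variety $\cB$ of
dimension $\dim U+d-r$, a dominant morphism $q:\cB\rightarrow U$, a
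morphism $\psi:\cB\rightarrow\cS$, and a dominant rational map over
$U$,
$$\Phi:\cB\times_\cS\cY\dashrightarrow\cX.$$
For dimension reasons, $\Phi$ is generically finite.

We first choose good models. Replace $\cS$ by the closure of
$\psi(\cB)$, so that $\psi$ is dominant and $\dim\cS\leq C$. Passing
to birational models, we may assume that $\cS$ is projective, that $q$
is projective, and that $\psi$ is still a morphism. We then apply the
following form of resolution of singularities.

\begin{theo}\label{tor} {\rm(\cite[Theorem 1.1]{ADK}; see also
\cite[Theorem 2.1]{AK})}
Let $\psi:\cB\rightarrow\cS$ be a dominant morphism of complex
varieties. After projective birational modifications of $\cB$ and
$\cS$, both are smooth, and there are simple normal crossing divisors
$D\subset\cB$ and $\Delta\subset\cS$ for which $\psi$ is a toroidal
morphism.
\end{theo}

Toroidal means that $\psi^{-1}(\Delta)\subset D$ and that, formally at
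each point, $\psi:(\cB,D)\rightarrow(\cS,\Delta)$ is a dominant
equivariant map of toric varieties with their boundaries. Such a map
is surjective on the Lie algebras of the tori, which trivialize the
logarithmic tangent bundles. Hence
$$d\psi:T_\cB(-\log D)\longrightarrow\psi^*T_\cS(-\log\Delta)$$
is surjective, and this is all we use. Its kernel $\cT$ is a subbundle
whose fibers have codimension at most $C$.

The family $\cY$ now lives over a dense open subset of $\cS$. Extend
it to any projective morphism $\overline{\cY}\rightarrow\cS$, and let
$\cZ$ be the closure in $\cB\times\overline{\cY}$ of the smooth
variety $\cZ^0=\cB\times_\cS\cY$. Let $\nu:\cK\rightarrow\cZ$ be a
projective desingularization on which $\Phi$ is a morphism. We denote
by $\pi:\cK\rightarrow\cB$ the projection, and by $\cR$ the
ramification divisor of $\Phi:\cK\rightarrow\cX$. Let
$\cK^0\subset\cK$ be a dense open set on which $\Phi$ is \'etale and
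$\nu$ is an open immersion into $\cZ^0$.

After shrinking $U$, we may assume that $\cK$, $\cB$ and all the
strata of $D$ are smooth over $U$. The image of
$T_\cB(-\log D)_b$ in $T_{\cB,b}$ is the tangent space to the stratum
through $b$, so $dq$ maps it onto $V$. Consequently
\begin{equation}\label{corank}
dq:\cT_b\rightarrow V\ \mbox{ has corank at most $C$, for every }
b\in\cB.
\end{equation}

A local section $\xi$ of $\cT$ is a vector field with $d\psi(\xi)=0$.
It lifts to the vector field $(\xi,0)$ on $\cZ^0$, which moves $b$ and
leaves the point of $\cY$ fixed. We view this lift as a meromorphic
vector field $\tilde\xi$ on $\cK$. It depends $\cO_\cB$-linearly on
$\xi$. The next lemma controls its poles.

\begin{lemm}\label{poles}
Let $G\subset\cB$ be open for the classical topology, and let
$\xi,\xi_1,\ldots,\xi_j$ be holomorphic sections of $\cT$ on $G$.

i) If $\eta$ is a holomorphic form on $\pi^{-1}(G)$, so is the
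interior product $\iota_{\tilde\xi}\eta$.

ii) The section $d\Phi(\tilde\xi_1)\wedge\ldots\wedge
d\Phi(\tilde\xi_j)$ of $\Phi^*\W{j}T_\cX\otimes\cO(\cR)$ is
holomorphic on $\pi^{-1}(G)$.
\end{lemm}
{\bf Proof.} i) We integrate $\xi$, as one does to lift vector fields
to a resolution (cf.\ \cite[section 4]{GKK}). Each point of $G$ has a
neighbourhood $G'$ on which the flow $g_t:G'\rightarrow G$ of $\xi$ is
defined for $t$ in a disc $\mathbb{D}$. As $\psi\circ g_t=\psi$, the
map $g_t\times\mathrm{id}$ preserves $\cZ^0$, and hence $\cZ$. We get
a meromorphic map
$$h:\mathbb{D}\times\pi^{-1}(G')\dashrightarrow\pi^{-1}(G),\qquad
h(t,z)=\nu^{-1}\big((g_t\times\mathrm{id})(\nu(z))\big).$$
Its source is smooth, $\nu\circ h$ is holomorphic, and $\nu$ is
projective. So $h$ is holomorphic outside a set of codimension at
least $2$, and $h^*\eta$ extends holomorphically by Hartogs' theorem.
Contract $h^*\eta$ with $\partial/\partial t$ and restrict to $t=0$.
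The result is a holomorphic form on $\pi^{-1}(G')$ which agrees with
$\iota_{\tilde\xi}\eta$ on $\cK^0$.

ii) Let $z\in\pi^{-1}(G)$. Since $k\geq0$, the bundle
$\omega_\cX\cong\cO_\cX(k)$ has a global section which does not vanish
at $\Phi(z)$. Its pull-back $\eta$ is a holomorphic form of top degree
on all of $\cK$, and its divisor near $z$ is $\cR$. For any
holomorphic $j$-form $\alpha$ near $\Phi(z)$, we have
$$\alpha\big(d\Phi(\tilde\xi_1),\ldots,d\Phi(\tilde\xi_j)\big)\,\eta
=\pm\,\Phi^*\alpha\wedge
\iota_{\tilde\xi_1}\cdots\iota_{\tilde\xi_j}\eta,$$
because $\eta$ has top degree. The right hand side is holomorphic near
$z$, by i) applied $j$ times.
\cqfd

We now restrict to a single hypersurface. Choose a point of $\cK^0$,
let $f\in U$ be its image, and let $X$ be the hypersurface $f=0$. Let
$K$ be the connected component of the fiber of $\cK$ over $f$ which
contains this point, and $B$ the connected component of $q^{-1}(f)$
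which contains $\pi(K)$. They are smooth and projective, of dimensions
$d$ and $d-r$. The restriction $\phi:K\rightarrow X$ of $\Phi$ is
generically finite and surjective. As $\cK$ and $\cX$ are smooth over
$U$, its ramification divisor is $R=\cR_{|K}$. Thus
$\omega_K=\phi^*\omega_X\otimes\cO(R)$.

Let $E$ be the bundle on $\PP\times B$ which section \ref{sec1}
attaches to $\tau=dq:\cT_{|B}\rightarrow V\otimes\cO_B$, and put
$$u=(\phi,\pi):K\rightarrow\PP\times B.$$
A local section $(a,\xi)$ of $u^*E$ gives two sections of
$\phi^*T_\cX$:
$$e(a,\xi)=\Big(\sum_i a_i\frac{\partial}{\partial x_i},\,
dq(\xi)\Big),\qquad \sigma(a,\xi)=d\Phi(\tilde\xi).$$
The first is holomorphic, and it is tangent to
$\cX\subset\PP\times U$ because $(a,\xi)$ is in the kernel of
(\ref{syz}). The second, defined on $\pi^*\cT$ by $\cO_K$-linearity,
is meromorphic. Since $\Phi$ is a map over $U$, both project to
$dq(\xi)$ in $V$. Their difference is therefore a meromorphic map of
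bundles on $K$,
$$\rho=e-\sigma:u^*E\dashrightarrow\phi^*T_X.$$
On the subbundle $\phi^*E_0$, where $\xi=0$, it equals
$\phi^*\epsilon$.

Let $v_1,\ldots,v_d$ be local holomorphic sections of $u^*E$, and
expand $\rho(v_1)\wedge\ldots\wedge\rho(v_d)$ in $\phi^*\W{d}T_\cX$.
Each term is a wedge of values of $e$, which is holomorphic, times a
wedge of values of $\sigma$, whose poles are bounded by $R$ by Lemma
\ref{poles} ii). As $\phi^*\W{d}T_X$ is a subbundle of
$\phi^*\W{d}T_\cX$, it follows that $\W{d}\rho$ defines a holomorphic
map
$$\lambda:u^*\big(\W{d}E(2k)\big)\longrightarrow
\phi^*\big(\W{d}T_X(2k)\big)\otimes\cO(R)
\cong\phi^*\omega_X\otimes\cO(R)=\omega_K.$$
On $\phi^*(\W{d}E_0(2k))$, this is $\phi^*\W{d}\epsilon$ followed by
the pull-back of forms $\phi^*\omega_X\rightarrow\omega_K$. So the
following diagram commutes, where the left arrow is pull-back to
$\PP\times B$ followed by the inclusion of $E_0$ in $E$:
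$$\begin{array}{ccc}
H^d(\PP,\W{d}E_0(2k))&\xrightarrow{\ \wedge^d\epsilon\ }&
H^d(X,\omega_X)\\[2mm]
\big\downarrow&&\phantom{\scriptstyle\phi^*}\big\downarrow
{\scriptstyle\phi^*}\\[2mm]
H^d(\PP\times B,\W{d}E(2k))&\xrightarrow{\ \lambda\circ u^*\ }&
H^d(K,\omega_K).
\end{array}$$
The top arrow is surjective by Lemma \ref{onto}. The lower left group
is zero by (\ref{corank}) and Corollary \ref{relative}. Hence the
right arrow is zero. This is absurd, since
$\int_K\phi^*\theta=\deg\phi\cdot\int_X\theta\neq0$ for a volume form
$\theta$ on $X$.
\cqfd

\section{\label{sec3}Application to Calabi-Yau hypersurfaces}
For $N=d+2$, condition (\ref{bound}) reads
\begin{equation}\label{cy}
C\leq (r-2)d+3r-2.
\end{equation}

\noindent{\bf Proof of Theorem \ref{abelian}.} Let $2\leq r\leq d$.
After a dominant generically finite base change, a family of abelian
varieties of dimension $r$ carries a zero section, a polarization and
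a level structure. It is then pulled back from one of countably many
fine moduli spaces, each of dimension $C=\frac{r(r+1)}{2}$. It
suffices to apply Theorem \ref{main} to each of these. Inequality
(\ref{cy}) holds, because
$$(r-2)d+3r-2\geq (r-2)r+3r-2=r(r+1)-2\geq\frac{r(r+1)}{2}.$$
\cqfd

\begin{rema}
Dropping the second inequality of (\ref{old}) makes a difference
already for Calabi-Yau hypersurfaces. For families of threefolds,
(\ref{old}) requires $C\leq6$, whereas (\ref{cy}) allows $C\leq d+7$.
\end{rema}

\end{document}
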